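\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Local models in the ramified case:\\ flatness under relaxed determinant conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
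\maketitle

\section{Introduction}

Rapoport and Zink [RZ] define integral models of Shimura varieties of PEL type by a moduli problem in which the signature is prescribed through the determinant condition of Kottwitz. They expected these models to be flat. In the unramified EL-case this is a theorem of G\"ortz [G1], but it fails in the presence of ramification ([P], [PR1]). The usual remedy is to impose more conditions, or to pass to the flat closure. We show that in the EL-case flatness can also be restored by imposing {\it less}. We describe a family of weakened determinant conditions which give flat schemes. The empty condition is one of them.

We begin with the standard models of [PR1]. Let $F_0$ be a complete discretely valued field with perfect residue field. Let $F/F_0$ be separable and totally ramified of degree $e$, with Galois closure $K$, and let $\Lambda$ be a free $\O_F$-module of rank $d$. Fix $r\leq de$, and let $M$ be the $\O_{F_0}$-scheme of all $\O_F$-stable subbundles $\F\subset\Lambda\otimes_{\O_{F_0}}\O_S$ of rank $r$. A {\it signature} is a family $\br=(r_\varphi)$ of integers, indexed by the embeddings $\varphi:F\to K$, with $0\le r_\varphi\le d$ and $\sum r_\varphi=r$. The standard model $M(\br)$ is defined in $M$, over the reflex field, by the identity of polynomial functions on $\O_F$
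\begin{equation}\label{kott}
\det(a\,|\,\F)=\prod_\varphi\varphi(a)^{r_\varphi}.
\end{equation}
The local model $M^\loc(\br)$ is the scheme theoretic closure of its generic fiber.

Pappas and Rapoport ([PR1], Theorem B) prove that $M^\loc(\br)$ is normal and Cohen-Macaulay, and that its special fiber is the affine Schubert variety $Y_{\br^\vee}$ attached to the dual partition of $\br$. Call $\br$ {\it balanced} if its entries differ by at most one. They show that $M(\br)$ is not flat unless $\br$ is balanced, and they deduce flatness in the balanced case from a conjecture on nilpotent matrices. Weyman [W] proved this conjecture in characteristic zero and for $e=2$, and Muthiah, Weekes and Yacobi [MWY2] proved it in general. The passage to lattice chains is due to Pappas-Rapoport [PR2] and G\"ortz [G2]. Much is now known about the singularities of the flat closures, see for example [FHLR] and [HSY]. For ramified models of EL-type defined by a condition on the determinant alone, the theorem of [MWY2] is the strongest flatness result that we know.

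Let $\Sigma$ be a {\it set} of signatures, and let $E\subset K$ be its field of definition. Let $P_\Sigma$ be the module of those polynomial functions on $\O_F$ with coefficients in $\O_E$ which are $K$-linear combinations of the right hand sides of (\ref{kott}) for $\br\in\Sigma$. It is a direct summand of the module of all forms of degree $r$. We define the closed subscheme $M_\Sigma$ of $M\otimes\O_E$ by the {\it relaxed determinant condition}
\begin{equation}\label{relax}
\det(a\,|\,\F)\ \in\ P_\Sigma\otimes_{\O_E}\O_S .
\end{equation}
For $\Sigma=\{\br\}$ this is (\ref{kott}). A {\it balancing move} replaces two entries of a signature according to the rule
\begin{equation}\label{move}
(r_\varphi,r_\psi)\longmapsto(r_\varphi-n,\ r_\psi+n),\qquad 0<n<r_\varphi-r_\psi .
\end{equation}
We say that $\Sigma$ is {\it closed} if it is stable under balancing moves. Our main result is the following (Theorems \ref{main} and \ref{chain}).

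\bigskip\noindent
{\bf Theorem A:} {\it Let $\Sigma$ be closed.
\begin{enumerate}
\item[(i)] $M_\Sigma$ is flat over $\O_E$. The scheme $M$, on which no determinant condition is imposed, is flat over $\O_{F_0}$.
\item[(ii)] The structure sheaf of $M_\Sigma\otimes\O_K$ has a filtration by ideals whose successive quotients are the structure sheaves of the local models $M^\loc(\br)\otimes\O_K$, $\br\in\Sigma$, each occurring once.
\item[(iii)] The same holds when $\Lambda$ is replaced by any periodic lattice chain.
\end{enumerate}}

There is no restriction on the residue characteristic or on the ramification. The set $\{\br\}$ is closed exactly when $\br$ is balanced. Thus the case $|\Sigma|=1$ is the theorem of [MWY2], which we do not use. An arbitrary signature $\br$ generates a closed set $\Sigma$. Then $M_\Sigma$ is a flat moduli scheme which contains $M(\br)$ and has $M^\loc(\br)$ as an irreducible component.

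The definitions make sense, and we prove (i) and (ii), when $\O_F\otimes\O_K$ is replaced by $\O[T]/(Q)$. Here $\O$ is any discrete valuation ring and $Q$ is any monic polynomial with $e$ distinct roots in $\O$. In this generality the hypothesis on $\Sigma$ cannot be weakened (Theorem \ref{converse}).

\bigskip\noindent
{\bf Theorem B:} {\it A set $\Sigma$ of signatures defines a flat scheme for all $(\O,Q)$ if and only if it is closed.}

\bigskip
We do not determine the flat $M_\Sigma$ for one fixed extension $F/F_0$; our argument leaves open that there are further ones. The special fibers of our models are usually not reduced, but their nilpotents can be described exactly (Theorem \ref{special}). By the {\it multiplicity} of an associated point we mean the length of the largest ideal of finite length in its local ring.

\bigskip\noindent
{\bf Theorem C:} {\it Let $\Sigma$ be closed. Then $M_\Sigma\otimes\O_K$ is reduced and sequentially Cohen-Macaulay. The associated points of its special fiber are the generic points of the Schubert varieties $Y_{\br^\vee}$, $\br\in\Sigma$. The multiplicity along $Y_\bs$ is the number of $\br\in\Sigma$ with $\br^\vee=\bs$.}

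\bigskip
The smooth equivalence of [PR1] turns these results into statements on matrices (Theorem \ref{matrices}).

\bigskip\noindent
{\bf Theorem D:} {\it For every commutative ring $B$ and every monic $Q\in B[T]$, the scheme $\{A\in{\rm Mat}_{r\times r};\ Q(A)=0\}$ is flat over $B$. Over a field, the associated primes of the ideal generated by the entries of $A^e$ are the ideals of all the nilpotent orbit closures on which $A^e=0$.}

\bigskip
Since the special fibers have embedded components, flatness cannot be proved in the usual way, by lifting generic points. We construct the filtration of Theorem A directly, from suitable coefficients $f_\br$ of the polynomial $\det(a\,|\,\F)$. These are modelled on the equivariant Schubert classes of Kostant and Kumar [KK] for the affine Grassmannian of $GL_e$ (not $GL_d$); section \ref{lattice} gives an elementary construction. One must then show that $f_\br$ multiplies the ideal of $M^\loc(\br)$ into the next step of the filtration. That ideal is generated by linear forms in the Pl\"ucker coordinates. The required relations therefore take place in the dual of $\wedge^r\Lambda$, which has no torsion, and so they can be checked on the generic fiber. The use of Pl\"ucker coordinates for affine Schubert varieties goes back to Kreiman, Lakshmibai, Magyar and Weyman [KLMW], and their relation to the determinant condition was observed in [MWY2].

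Finally, Remark \ref{inhom} shows that the reducedness theorem of [MWY2] does not extend to arbitrary nilpotent operators, contrary to a conjecture in [MWY1].

\section{Standard models and determinant conditions}\label{standard}

In sections \ref{standard}--\ref{applications}, $\O$ is a discrete valuation ring with fraction field $K$, residue field $k$ and valuation $v$. We fix pairwise distinct $a_1,\ldots,a_e\in\O$ and put
\begin{equation}
Q=\prod_{i=1}^e(T-a_i),\qquad R=\O[T]/(Q),\qquad \Lambda=R^d .
\end{equation}
Let $X\subset{\rm Grass}_r(\Lambda)$ be the closed subscheme of $T$-stable subbundles $\F$. The group scheme $\Gg={\rm Aut}_R(\Lambda)$ acts on $X$. It is open and fiberwise dense in the affine space ${\rm End}_R(\Lambda)$. If $\O=\O_K$ and the $a_i$ are the conjugates of a uniformizer of $F$, then $X=M\otimes\O_K$.

Let $\Ss$ be the set of all $\br\in\Z_{\geq0}^e$ with $\sum r_i=r$. Here it is convenient not to require $r_i\le d$. As $R_K=K^e$, we have $\Lambda_K=\bigoplus V_i$ with $\dim V_i=d$, and
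\begin{equation}
X_K=\coprod_{\br\in\Ss}X_\br,\qquad X_\br=\prod_i{\rm Grass}_{r_i}(V_i).
\end{equation}
The variety $X_\br$ is empty if some $r_i>d$, and is a $\Gg_K$-orbit otherwise. Let $X^\loc_\br$ be its scheme theoretic closure in $X$.

We write $\br'\prec\br$ if $\br'$ arises from $\br$ by a non-empty sequence of moves (\ref{move}). Each move strictly decreases $\|\br\|^2=\sum r_i^2$. A {\it type} is an orbit of the symmetric group $S_e$ on $\Ss$.

Let $g=\sum_{j<e}g_jT^j$ be the universal element of $R$, and let $P$ be the $\O$-module of forms of degree $r$ in $g_0,\ldots,g_{e-1}$. Put $y_i=g(a_i)$. The monomials $y^\br$, $\br\in\Ss$, are a basis of $P_K$. We regard
\begin{equation}
\Gamma=\Hom_\O(P,\O)
\end{equation}
as a lattice of functions on $\Ss$, by setting $\gamma(\br)=\langle\gamma,y^\br\rangle$. Each $\gamma\in\Gamma$ defines a global function $\langle\gamma,\det(g\,|\,\F)\rangle$ on $X$, which we again call $\gamma$. On $X_\br$ it is the constant $\gamma(\br)$. Evaluation at $g=1$ is an element of $\Gamma$ which defines the function $1$.

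For $\Sigma\subset\Ss$, let $\Gamma_\Sigma$ consist of the $\gamma$ which vanish on $\Sigma$, and let $X_\Sigma\subset X$ be their zero scheme. Its generic fiber is $\coprod_{\br\in\Sigma}X_\br$. Since $\Gamma_\Sigma$ is the annihilator of the direct summand $P\cap\sum_{\br\in\Sigma}Ky^\br$ of $P$, the scheme $X_\Sigma$ is defined by the condition (\ref{relax}).

Let $W=(\wedge^r_\O\Lambda)^*$ be the module of linear forms in the Pl\"ucker coordinates. Its elements give sections of $\O_X(1)=(\wedge^r\F)^*$. For $\gamma\in\Gamma$ and $w\in W$, define $\gamma*w\in W$ by $(\gamma*w)(\omega)=\langle\gamma,w((\wedge^rg)\omega)\rangle$. As $\wedge^rg$ acts on $\wedge^r\F$ by the determinant,
\begin{equation}\label{star}
\gamma*w=\gamma\cdot w\quad\hbox{as sections of }\O_X(1).
\end{equation}

Finally, let $p=(p_1,\ldots,p_d)$ be monic divisors of $Q$, over some $\O$-algebra, whose degrees add up to $r$. They define a point
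\begin{equation}
\F(p)=\bigoplus_{l=1}^d\,(Q/p_l)R
\end{equation}
of $X$. Let $\omega(p)$ be the exterior product of its basis vectors $T^jQ/p_l$, $0\le j<\deg p_l$. By Euclidean division, the coordinates of $\omega(p)$ are polynomials over $\O$ in the coefficients of the $p_l$. For a sequence $\bJ=(J_1,J_2,\ldots)$ of subsets of $\{1,\ldots,e\}$, almost all empty, we set
$$p_\bJ=\Big(\prod_{i\in J_l}(T-a_i)\Big)_{l\geq 1},\qquad \wt(\bJ)_i=\#\{l;\ i\in J_l\}.$$
If $\wt(\bJ)\in\Ss$ and $J_l=\emptyset$ for $l>d$, then $\F(p_\bJ)_K$ lies in $X_{\wt(\bJ)}$. For $\br\in\Ss$, let $\bJ(\br)$ be given by $J_l(\br)=\{i;\ r_i\ge l\}$. It has weight $\br$, and we write $p_\br=p_{\bJ(\br)}$.

\section{The lattice of determinant functions}\label{lattice}

In this section we construct a triangular basis of $\Gamma$. A {\it configuration for $\br$} is a sequence $\bJ$ such that, for all $l\geq1$,
\begin{equation}
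|J_l|=|J_l(\br)|\qquad\hbox{and}\qquad \{i;\ r_i=l\}\subset J_l .
\end{equation}
To it we attach the non-zero element
$$\Delta_\br(\bJ)=\prod_{l\geq1}\ \prod_{i\in J_l,\ r_i\neq l}\ \prod_{j\notin J_l}(a_i-a_j).$$
For the configuration $\bJ(\br)$ this equals
\begin{equation}\label{euler}
\Delta(\br)=\prod_{r_i>r_j}(a_i-a_j)^{r_i-r_j-1}.
\end{equation}

\begin{lemma}\label{comb}
If $\bJ\neq\bJ(\br)$ is a configuration for $\br$, then $\wt(\bJ)\prec\br$.
\end{lemma}

\begin{proof}
There are pairs $(i,l)$ with $i\in J_l(\br)\setminus J_l$, and each of them has $l<r_i$. Choose one with $r_i$ maximal and then, for this $i$, with $l$ minimal. The maximality gives $J_{r_i}=J_{r_i}(\br)$. Choose $j\in J_l\setminus J_l(\br)$, so that $r_j<l<r_i$.

Form $\bJ'$ by replacing $j$ by $i$ in every member of $\bJ$ which contains $j$ but not $i$. If $r_j\geq1$, then $i\in J_{r_j}$ by the minimality of $l$, so $J_{r_j}$ is unchanged. Hence $\bJ'$ is a configuration for $\br$.

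Let $n$ be the number of members of $\bJ$ which contain $j$ but not $i$, and $n'$ the number of those which contain $i$ but not $j$. The members $J_l$ and $J_{r_i}$ show that $n,n'\geq1$. We have $\wt(\bJ')_i-\wt(\bJ')_j=n+n'$, and $\wt(\bJ)$ arises from $\wt(\bJ')$ by moving $n$ units from $i$ to $j$. This is a balancing move. We now repeat the procedure with $\bJ'$. Since $\|\wt\|^2$ increases at each step, the process stops, and it can only stop at $\bJ(\br)$.
\end{proof}

Let $\tau$ be a type, and let ${\bf m}$ be its decreasing member. We let $S_e$ act by $(\sigma{\bf m})_{\sigma(i)}=m_i$. Let $C_\tau\subset\O^\tau$ be the algebra of functions
$$\sigma{\bf m}\longmapsto\phi(a_{\sigma(1)},\ldots,a_{\sigma(e)}),$$
where $\phi\in\O[x_1,\ldots,x_e]$ is invariant under the stabilizer of ${\bf m}$. This is a reduced finite $\O$-algebra. It contains the coefficients of the polynomials in $p_\br$, viewed as functions of $\br\in\tau$. Put $C=\prod_\tau C_\tau\subset\O^\Ss$.

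\begin{lemma}\label{gysin}
Let $\Phi$ be a polynomial over $\O$ in the coefficients of monic polynomials $p_1,p_2,\ldots$ of degrees $|J_1({\bf m})|,|J_2({\bf m})|,\ldots$. Then the function
$$\br\longmapsto\sum_{\bJ}\Phi(p_\bJ)/\Delta_\br(\bJ)$$
on $\tau$ lies in $C_\tau$. Here $\bJ$ runs over the configurations for $\br$.
\end{lemma}

\begin{proof}
This is the classical push-forward formula for Grassmann bundles. We may assume that $\Phi=\prod_l\Phi_l(p_l)$ is a monomial, and treat the $a_i$ as indeterminates over $\Z$. The sum is then a product over $l$. Its $l$-th factor is symmetric in the $a_i$ with $r_i=l$, and also in the $a_i$ with $r_i\ne l$. After multiplication by the Vandermonde determinant of the second group of variables, this factor becomes a polynomial which is alternating in them. Hence it is itself a polynomial. The construction commutes with permutations of the indices, and the claim follows.
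\end{proof}

Define an endomorphism $\Xi$ of $K^\Ss$ by
\begin{equation}\label{Xi}
(\Xi\gamma)(\br)=\sum_\bJ\gamma(\wt\bJ)/\Delta_\br(\bJ).
\end{equation}
By Lemma \ref{comb} it is triangular with respect to $\prec$, with diagonal entries $\Delta(\br)^{-1}$. In particular, {\it $\gamma$ vanishes on a closed subset of $\Ss$ if and only if $\Xi\gamma$ does.}

\begin{prop}\label{iso}
We have $\Xi(\Gamma)=C$.
\end{prop}

\begin{proof}
The monomial $y^{\wt\bJ}$ is the product of the resultants of $g$ with the members of $p_\bJ$. Hence Lemma \ref{gysin} gives $\Xi(\Gamma)\subset C$. For a lattice in $K^\Ss$, denote by $\ind$ the valuation of the determinant of a basis. It suffices to show that $\ind\Xi(\Gamma)\leq\ind C$. Put $v_{ij}=v(a_i-a_j)$ and $n_{ij}=\#\{\br\in\Ss;\ r_i<r_j\}$.

Write $g=\sum_jh_j\prod_{i<j}(T-a_i)$. Then $y_j$ is the sum of $h_j\prod_{i<j}(a_j-a_i)$ and a combination of $h_1,\ldots,h_{j-1}$. Therefore $\ind\Gamma=\sum_{i<j}v_{ij}\sum_\br r_j$, and by (\ref{euler})
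$$\ind\Xi(\Gamma)=\sum_{i<j}v_{ij}\sum_{\br}\big(r_j-\max(|r_i-r_j|-1,0)\big)=\sum_{i<j}v_{ij}n_{ij}.$$
To see the last equality, fix the entries other than $r_i,r_j$, and let $m=r_i+r_j$. The quantity which equals $r_j-r_i$ for $r_i\le r_j$, and $r_i-r_j-1$ for $r_i>r_j$, takes each of the values $0,\ldots,m$ once. So does $r_j$.

On the other hand, represent a basis of $C_\tau$ by invariant polynomials $\phi_\nu$. Consider the matrix $(\phi_\nu(x_{\sigma(1)},\ldots,x_{\sigma(e)}))$, with rows indexed by $\sigma{\bf m}\in\tau$. Two rows whose indices differ by the transposition $(ij)$ are congruent modulo $x_i-x_j$. There are $\#\{\br\in\tau;\ r_i<r_j\}$ disjoint pairs of this kind, so the determinant is divisible by that power of $x_i-x_j$. Since $\O[x_1,\ldots,x_e]$ is factorial, we obtain $\ind C\geq\sum_{i<j}v_{ij}n_{ij}$.
\end{proof}

Now fix a closed subset $\Sigma\subset\Ss$. List the types in such a way that $\|\br\|^2$ is non-decreasing, and within each type list the members of $\Sigma$ first. This gives a numbering $\br_1,\ldots,\br_N$ of $\Ss$, all of whose initial segments are closed. Choose a triangular basis of each lattice $C_\tau$. Thus we have a basis $c_1,\ldots,c_N$ of $C$ such that $c_s$ is supported on the type of $\br_s$, with $c_s(\br_u)=0$ for $u<s$ and $c_s(\br_s)\neq0$. Put $f_s=\Xi^{-1}(c_s)$.

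\begin{cor}\label{basis}
The $f_s$ form a basis of $\Gamma$ with the following properties.
\begin{enumerate}
\item[a)] $f_s(\br_u)=0$ for $u<s$.
\item[b)] If $\br$ has the type of $\br_s$, then $f_s(\br)=\Delta(\br)c_s(\br)$. In particular $f_s(\br_s)\neq0$.
\item[c)] The $f_s$ with $\br_s\notin\Sigma$ form a basis of $\Gamma_\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
The $c_s$ with $\br_s\notin\Sigma$ form a basis of the module of those elements of $C$ which vanish on $\Sigma$. Hence a) and c) follow from Proposition \ref{iso} and the remark preceding it. By a) and Lemma \ref{comb}, only $\bJ(\br)$ contributes to $(\Xi f_s)(\br)$ when $\br$ has the type of $\br_s$. This gives b).
\end{proof}

\section{Relation to the affine Grassmannian}\label{grass}

Let $\kappa$ be a field. The definitions of $X$, $\Gg$ and $W$ make sense for any monic $Q\in\kappa[T]$. For $Q=T^e$ the scheme $X$ is embedded in the affine Grassmannian of $GL_d$, and $\O(1)$ is the determinant line bundle. The reduced closure $Y_\bs$ of the orbit on which $T|\F$ has Jordan type $\bs$ is a Schubert variety ([PR1], \S3). We use the following known facts, valid in every characteristic.

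\begin{enumerate}
\item[(S1)] If $Y\subset Y'$ are Schubert varieties, then $H^i(Y,\O(1))=0$ for $i>0$, and the restriction $H^0(Y',\O(1))\to H^0(Y,\O(1))$ is surjective. Its kernel generates $\I_Y(1)$, where $\I_Y$ is the ideal sheaf of $Y$ in $Y'$.
\item[(S2)] For a signature $\br$, the variety $Y_{\br^\vee}$ is Cohen-Macaulay of dimension $dr-\|\br\|^2$, and $\dim H^0(Y_{\br^\vee},\O(1))=\prod_i\binom d{r_i}$.
\item[(S3)] If $e\ge r$, the closed subscheme of $X$ on which $T|\F$ has characteristic polynomial $T^r$ is reduced, and equal to $Y_{(r)}$.
\end{enumerate}
In finite type, (S1) is contained in the work of Ramanathan [Ra]. For symmetrizable Kac-Moody groups it is part of standard monomial theory ([Li], [LLM]; see also [Mat]). The Schubert varieties considered there agree with ours, cf.\ [PR3], \S9. Statement (S2) follows from the vanishing in (S1) and from [PR1], Theorem 5.4, which exhibits $Y_{\br^\vee}$ as a flat limit of a product of Grassmannians. Statement (S3) is [PR1], Proposition 6.5.

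We return to the notation of section \ref{standard}.

\begin{prop}\label{field}
Let $\kappa$ be $K$ or $k$, and suppose that all $r_i\leq d$. Let $Y\subset X_\kappa$ be the reduced closure of the $\Gg_\kappa$-orbit of $\F(p_\br)$, and let $L\subset W_\kappa$ be the space of forms vanishing on $Y$. Then $Y$ is the zero scheme of $L$ in $X_\kappa$, and $\dim W_\kappa/L=\prod_i\binom d{r_i}$.
\end{prop}

\begin{proof}
By (\ref{star}), $L$ contains all the forms $\gamma*w-\gamma(\br)w$. So the zero scheme of $L$ lies in the subscheme $Z\subset X_\kappa$ defined by $\det(g\,|\,\F)=y^\br$. Decompose $R_\kappa$ into local factors. Then $Z$ and $Y$ are the Segre products of the analogous schemes for the factors. We may therefore assume that $R_\kappa=\kappa[T]/(T^e)$, so that $Y=Y_{\br^\vee}$. Multiplication by $T^{e'-e}$ embeds $\Lambda_\kappa$ in $(\kappa[T]/(T^{e'}))^d$, and the assertions for $e'\ge e$ imply those for $e$. Hence we may assume that $e\geq r$. Then $Z=Y_{(r)}$ by (S3).

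By (S1) and (S2) it remains to see that $W_\kappa\to H^0(Z,\O(1))$ is surjective, that is, has rank $d^r$. This can be extracted from [KLMW]. Here is a short argument with torus fixed points, in the spirit of [Z].

The scheme $D(n)$ of monic divisors $p$ of $T^e$ of degree $n$ is the spectrum of the cohomology ring of ${\rm Grass}(n,e)$. The coordinates of $\bigwedge_{j<n}T^j(T^e/p)$ are, up to sign, the Jacobi-Trudi determinants for the Schubert classes. Hence they span this ring. For $n_1+\cdots+n_d=r$, let $D_{\bf n}\subset\prod_l D(n_l)$ be defined by $p_1\cdots p_d=T^r$. It is the spectrum of the cohomology ring of a partial flag variety, of length $r!/\prod n_l!$, and it maps to $Z$ by $p\mapsto\F(p)$. The summand $(\bigotimes_l\wedge^{n_l}R_\kappa)^*$ of $W_\kappa$ maps onto the coordinate ring of $D_{\bf n}$, and vanishes on $D_{{\bf n}'}$ for ${\bf n}'\neq{\bf n}$. So the rank is at least $\sum_{\bf n}r!/\prod n_l!=d^r$.
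\end{proof}

Let $H$ be the finite free $\O$-module of forms of degree $r$ on ${\rm End}_R(\Lambda)$. If all $r_i\le d$, define
\begin{equation}
\rho_\br:W\to H,\qquad \rho_\br(w)(h)=w\big((\wedge^rh)\,\omega(p_\br)\big).
\end{equation}
As $\br$ runs through a type $\tau$, these maps are the specializations of a $C_\tau$-linear map $\rho_\tau:W\otimes C_\tau\to H\otimes C_\tau$.

\begin{cor}\label{linear}
a) The image of $\rho_\tau$ is a direct summand of the $C_\tau$-module $H\otimes C_\tau$.

b) For every $\br\in\Ss$, the scheme $X_\br^\loc$ is the zero scheme in $X$ of the module $L_\br$ of those $w\in W$ which vanish on $X_\br$. If all $r_i\le d$, its special fiber is the reduced closure of the orbit of $\F(p_\br)$.
\end{cor}

\begin{proof}
The kernel of $\rho_\br\otimes\kappa$ is the space $L$ of Proposition \ref{field}. Every point of $\Spec C_\tau$ lies on one of the sections given by $\br\in\tau$. Hence $\rho_\tau$ has the same rank at all points. As $C_\tau$ is reduced, its cokernel is projective. This proves a).

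Part b) is trivial if some $r_i>d$. Otherwise $L_\br=\ker\rho_\br$, and by a) this kernel commutes with base change. So the zero scheme $Z$ of $L_\br$ has as its two fibers the orbit closures of Proposition \ref{field}. The closed subscheme $X^\loc_\br\subset Z$ is $\Gg$-stable and contains the section $\F(p_\br)$. Thus it has the same fibers as $Z$. Since it is flat, its ideal in $\O_Z$ vanishes after tensoring with $K$ and with $k$. Hence this ideal is zero.
\end{proof}

\section{The flat models}\label{flat}

We keep the closed set $\Sigma$ and the basis $f_1,\ldots,f_N$ of Corollary \ref{basis}.

\begin{lemma}\label{key}
If $w\in W$ vanishes on $X_{\br_u}$ for all $u<s$, then $w\in\sum_{u\geq s}f_u*W$.
\end{lemma}

\begin{proof}
We use descending induction on $s$. The varieties $X_\br$ together span $\wedge^r\Lambda_K=\bigoplus_\br\bigotimes_i\wedge^{r_i}V_i$. So for $s=N+1$ we have $w=0$.

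Let $s\leq N$, let $\tau$ be the type of $\br_s$, and let $\br_t$ be the last member of $\tau$. If $\br_s$ has an entry $>d$, then $X_{\br_s}$ is empty and the induction hypothesis applies. Otherwise, apply Lemma \ref{gysin} to the coordinates of the $H$-valued polynomial
$$\Phi(p)=\big(h\mapsto w((\wedge^rh)\,\omega(p))\big).$$
We obtain an element $z\in H\otimes C_\tau$. Let $\br\in\tau$. By Lemma \ref{comb} and the hypothesis on $w$, we have $\Phi(p_\bJ)=0$ for every configuration $\bJ\neq\bJ(\br)$. Therefore
\begin{equation}\label{divide}
\rho_\br(w)=\Delta(\br)\,z(\br),\qquad\br\in\tau .
\end{equation}

Let $U$ be the image of $\rho_\tau$. Let ${\mathfrak c}=\sum_{u=s}^t\O c_u$ be the ideal of those elements of $C_\tau$ which vanish on the members of $\tau$ preceding $\br_s$. By (\ref{divide}) and the hypothesis, $z$ lies in ${\mathfrak c}U\otimes K$. By Corollary \ref{linear} a), $(H\otimes C_\tau)/U$ is projective over $C_\tau$, and $U/{\mathfrak c}U$ is projective over $C_\tau/{\mathfrak c}$. Both are thus torsion free over $\O$, and so $z\in{\mathfrak c}U$. In other words, there are $w_s,\ldots,w_t\in W$ with
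$$z(\br)=\sum_{u=s}^tc_u(\br)\rho_\br(w_u),\qquad\br\in\tau.$$
Put $w'=w-\sum_{u=s}^tf_u*w_u$. By (\ref{star}), (\ref{divide}) and Corollary \ref{basis} b), we have $\rho_\br(w')=0$ for all $\br\in\tau$. By Corollary \ref{basis} a), $w'$ also vanishes on the $X_\br$ of earlier type. So $w'$ vanishes on $X_{\br_u}$ for all $u\le t$, and we conclude by induction.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma\subset\Ss$ be closed, and let $\I_s\subset\O_{X_\Sigma}$ be the ideal generated by $f_s,\ldots,f_N$. Then $\I_1=\O_{X_\Sigma}$, $\I_{N+1}=0$, and
$$\I_s/\I_{s+1}\simeq\begin{cases}\O_{X^\loc_{\br_s}}&\hbox{if }\br_s\in\Sigma,\\ 0&\hbox{otherwise.}\end{cases}$$
In particular $X_\Sigma$ is flat over $\O$, and so is $X=X_\Ss$.
\end{thm}

\begin{proof}
We have $\I_1=\O_{X_\Sigma}$ because the function $1$ comes from $\Gamma$. The module $\I_s/\I_{s+1}$ is generated by $f_s$. If $\br_s\notin\Sigma$, it vanishes by Corollary \ref{basis} c).

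Let $\br_s\in\Sigma$. For $w\in L_{\br_s}$, the form $f_s*w$ vanishes on $X_{\br_u}$ for all $u\leq s$. Hence Lemma \ref{key} gives
\begin{equation}\label{relation}
f_s*L_{\br_s}\subset\sum_{u>s}f_u*W .
\end{equation}
By (\ref{star}) and Corollary \ref{linear} b), the ideal of $X^\loc_{\br_s}$ annihilates $\I_s/\I_{s+1}$. So multiplication by $f_s$ is a surjection
$$\O_{X^\loc_{\br_s}}\longrightarrow\I_s/\I_{s+1}.$$
It is injective on the generic fiber $X_{\br_s}$, since there $f_s$ is a non-zero constant and $\I_{s+1}$ is zero. Its source has no $\O$-torsion, so it is an isomorphism. Finally, a successive extension of flat modules is flat.
\end{proof}

Flatness descends from $\O_K$ to $\O_E$, so parts (i) and (ii) of Theorem A follow.

\begin{Remark}
The theorem also says how the local models are glued. Let $\Sigma'=\{\br';\ \br'\prec\br\}$ and $\Sigma=\Sigma'\cup\{\br\}$. Then $\br=\br_s$ is the first member of its type $\tau$, and we may take for $c_s$ the unit element of $C_\tau$. The ideal of $X_{\Sigma'}$ in $X_\Sigma$ is generated by $f_s$, and $f_s(\br)=\Delta(\br)$. Hence the scheme theoretic intersection $X^\loc_\br\cap X_{\Sigma'}$ is exactly the reduction of $X_\br^\loc$ modulo the element (\ref{euler}).
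\end{Remark}

\begin{thm}\label{converse}
Let $\Sigma$ be a set of signatures which is not closed. Then there are $\O$ and $a_1,\ldots,a_e$ for which $X_\Sigma$ is not flat.
\end{thm}

\begin{proof}
After renumbering, there are $\br\in\Sigma$ and $0<n<m=r_1-r_2$ with $(r_1-n,r_2+n,r_3,\ldots,r_e)\notin\Sigma$. Take $\O=\Q[[\varpi]]$, $a_1=0$, $a_2=\varpi$, and $a_i=i$ for $i\geq3$. Then $R$ is the product of $\O[T]/(T(T-\varpi))$ and $\O^{e-2}$. Accordingly $X$, $P$ and $\Gamma_\Sigma$ decompose according to the last $e-2$ entries of the signature. The piece of $X_\Sigma$ belonging to $(r_3,\ldots,r_e)$ is a product of non-empty Grassmannians with a scheme of the same kind for $e=2$. So we may assume that $e=2$.

We identify a signature $(r-l,l)$ with $l$. The lattice $\Gamma$ has the basis $l\mapsto\varpi^j\binom lj$, $0\le j\le r$. As $\Q\subset\O$, it consists of the polynomials over $\O$ of degree $\leq r$ in $\theta=\varpi l$. Hence $X_\Sigma$ is defined by the single equation $\prod_{l\in\Sigma}(\theta-l\varpi)=0$.

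Let $B=\O[x_1,\ldots,x_m]/(x_i(x_i-\varpi))$. Consider the $B$-valued point $\F(p)$, where $p$ consists of $r_2$ copies of $Q$, of $T-x_1,\ldots,T-x_m$, and of $d-r_1$ copies of $1$. At this point $\theta=r_2\varpi+\sum x_i$. Evaluation on $\omega(p)$ maps the summand $W'=((\wedge^2R)^{\otimes r_2}\otimes R^{\otimes m})^*$ of $W$ isomorphically onto $B$. This summand is stable under the operators $\gamma\,*$. Therefore the composition
$$W'/\Gamma_\Sigma*W'\longrightarrow H^0(X_\Sigma,\O(1))\longrightarrow B/\Gamma_\Sigma B$$
is an isomorphism. If $X_\Sigma$ is flat, it follows that $B/\Gamma_\Sigma B$ is free over $\O$.

The generic rank of this module is $\sum_{l\in\Sigma}\binom m{l-r_2}$. With $q=|\Sigma|$, its special fiber is $\Q[x_1,\ldots,x_m]/(x_i^2,(\sum x_i)^q)$. In degree $j$ this has dimension at least $\binom mj-\binom m{j-q}$. Summing over $j\leq j_0$, we see that its total dimension is at least the sum of any $q$ consecutive terms of the sequence $\binom mj$, $j\in\Z$. By unimodality it is at least the sum of the $q$ largest terms. The generic rank is strictly smaller, since it includes the term $\binom m0=1$ and omits $\binom mn>1$. So $X_\Sigma$ is not flat.
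\end{proof}

\section{Applications to special fibers and matrices}\label{applications}

A scheme is called sequentially Cohen-Macaulay if its structure sheaf has an increasing filtration whose successive quotients are Cohen-Macaulay of increasing dimensions.

\begin{thm}\label{special}
Suppose that $Q$ reduces to $T^e$, and let $\Sigma$ be a closed set of signatures. Then $X_\Sigma$ is reduced, and both $X_\Sigma$ and $X_\Sigma\otimes k$ are sequentially Cohen-Macaulay. The associated points of $X_\Sigma\otimes k$ are the generic points of the $Y_{\br^\vee}$, $\br\in\Sigma$. The multiplicity along $Y_\bs$ is $\#\{\br\in\Sigma;\ \br^\vee=\bs\}$.
\end{thm}

\begin{proof}
The scheme $X_\Sigma$ is flat with smooth generic fiber, hence reduced. The quotients in Theorem \ref{main} are flat. By Corollary \ref{linear} b), the filtration therefore induces one on the special fiber, with quotients $\O_{Y_{\br^\vee}}$, $\br\in\Sigma$. By (S2), these quotients and the $X_\br^\loc$ are Cohen-Macaulay. Collecting the steps with the same value of $\|\br\|^2$ gives the required filtrations.

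It also follows that every associated point is the generic point $\eta$ of some $Y_\bs$ with $\bs=\br^\vee$, $\br\in\Sigma$. Let $\tau$ be the type of $\br$. The Schubert varieties of later types differ from $Y_\bs$ and do not have larger dimension, so they do not contain $\eta$. Hence, in the local ring at $\eta$, the steps in $\Sigma\cap\tau$ make up an ideal of length $|\Sigma\cap\tau|$. The quotient by this ideal is a successive extension of domains of positive dimension. It has no non-zero submodule of finite length.
\end{proof}

\begin{thm}\label{matrices}
a) Let $B$ be a commutative ring and $Q\in B[T]$ monic of degree $e\geq 1$. Then the scheme $X$ of $T$-stable subbundles of rank $r$ in $(B[T]/(Q))^d$ is flat over $B$. So is
$${\mathcal N}=\{A\in{\rm Mat}_{r\times r};\ Q(A)=0\}.$$

b) Let $B$ be a field and $Q=T^e$. The associated points of ${\mathcal N}$ are the generic points of the nilpotent orbits of all Jordan types $\bs=(s_1\geq s_2\geq\ldots)$ with $s_1\le e$. The multiplicity is $e!/\prod_{l\geq0}(s_l-s_{l+1})!$, where $s_0=e$.
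\end{thm}

\begin{proof}
For the flatness of $X$ we may assume, by base change and faithfully flat descent, that $B=\Z[a_1,\ldots,a_e]$ and $Q=\prod(T-a_i)$. Every non-generic point of $\Spec B$ is the center of a discrete valuation of the fraction field of $B$. By Theorem \ref{main}, the fiber of $X$ at this point has the same Hilbert polynomial as the generic fiber. Hence $X$ is flat.

Now take $d=r$ and argue as in [PR1], Theorem 4.1. Let $\widetilde X\to X$ be the $GL_r$-torsor of bases of $\F$. The matrix of $T$ defines a morphism $\widetilde X\to{\mathcal N}$. Composition with the coefficient of $T^{e-1}$ identifies $T$-linear maps $\F\to\O_S[T]/(Q)$ with linear forms on $\F$. So $\widetilde X$ is open in ${\mathcal N}\times{\rm Mat}_{r\times r}$, and it contains ${\mathcal N}\times GL_r$. Thus $\widetilde X\to{\mathcal N}$ is smooth and surjective, which proves a).

For b), apply Theorem \ref{special} to $\O=B[[\varpi]]$, $a_i=\varpi^i$ and the set of all signatures. The two smooth surjections match the strata of a given Jordan type, and they preserve associated points and multiplicities. A signature with $\br^\vee=\bs$ has $s_l-s_{l+1}$ entries equal to $l$. This gives the stated number.
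\end{proof}

For example, $Q=T^n-1$ shows that the scheme of homomorphisms from $\Z/n\Z$ to $GL_r$ is flat over $\Z$, and hence reduced.

\begin{Remark}\label{inhom}
For a nilpotent operator $T$ on a vector space $V$, consider the scheme $S$ of $T$-stable subspaces $\F$ of dimension $r$ with characteristic polynomial $T^r$. If all Jordan blocks have the same size, $S$ is reduced. This is the theorem of [MWY2], and the case $|\Sigma|=1$ of Theorem \ref{special}. It is conjectured in [MWY1], Conjecture 7.7, that $S$ is reduced for every $T$ (see [MWY2], \S2, for this formulation). This is false over every field $\kappa$.

Let $r=4$, and let $V$ be the direct sum of cyclic modules of lengths $4,2,2$ with generators $u_1,u_2,u_3$. A field-valued point with $T^3\F\neq0$ contains $T^2V$. So on the open subscheme $S'$ where $T^2V\not\subset\F$, the map $T^3|\F$ vanishes at every point. Over $\kappa[\epsilon]/(\epsilon^2)$ put
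$$x=(T+\epsilon)u_1+u_2,\qquad z=(T-\epsilon)u_3,$$
and let $\F$ have the basis $x,Tx,T^2x,z$. Then $T^3x=\epsilon T^2x\neq0$ and $Tz=-\epsilon z$. The characteristic polynomial is $T^2(T-\epsilon)(T+\epsilon)=T^4$, and $T^2u_1\notin\F$ modulo $\epsilon$. This is a point of $S'$ on which $T^3\neq0$. Hence $S'$ is not reduced.
\end{Remark}

\section{Local models of $EL$-type}\label{EL}

We return to $F/F_0$ as in the introduction. Let $\pi$ be a uniformizer of $F$, and let
$$\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_n\subset\pi^{-1}\Lambda_0$$
be one period of a lattice chain ${\mathcal L}$ in $F^d$. Let $M_{\mathcal L}$ classify the families of $\O_F$-stable subbundles $\F_j\subset\Lambda_j\otimes_{\O_{F_0}}\O_S$ of rank $r$ which are compatible with the inclusions and with $\pi:\Lambda_n\to\Lambda_0$.

For any $i,j$ there are maps $\alpha:\F_i\to\F_j$ and $\beta:\F_j\to\F_i$ such that $\beta\alpha$ and $\alpha\beta$ are multiplication by $\pi$. So $\pi$ has the same characteristic polynomial on all $\F_j$, and $\det(a\,|\,\F_j)$ does not depend on $j$. We define $M_{{\mathcal L},\Sigma}$ by imposing (\ref{relax}) on this polynomial.

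Following [PR1], \S8, let $M^\loc_{\mathcal L}(\br)$ be the closed subscheme on which each $\F_j$ lies in the local model $M^\loc(\br)$ for $\Lambda_j$. {\it This scheme is flat.} This was conjectured in loc.\ cit., and proved by G\"ortz [G2] using [PR2].

\begin{thm}\label{chain}
Let $\Sigma$ be closed. The structure sheaf of $M_{{\mathcal L},\Sigma}\otimes\O_K$ has a filtration by ideals whose successive quotients are the structure sheaves of $M^\loc_{\mathcal L}(\br)\otimes\O_K$, $\br\in\Sigma$, each occurring once. In particular $M_{{\mathcal L},\Sigma}$ and $M_{\mathcal L}$ are flat.
\end{thm}

\begin{proof}
The functions $f_s$ on $M_{\mathcal L}\otimes\O_K$ do not depend on the member $\F_j$ used to define them. Let $\I_s$ be the ideal generated by $f_s,\ldots,f_N$ on $M_{{\mathcal L},\Sigma}\otimes\O_K$. As before, $\I_1$ is the unit ideal, and $\I_s=\I_{s+1}$ if $\br_s\notin\Sigma$.

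Let $\br_s\in\Sigma$. By Corollary \ref{linear} b), the subscheme $M^\loc_{\mathcal L}(\br_s)\otimes\O_K$ is defined by the modules $L_{\br_s}$ for the various $\Lambda_j$. We apply (\ref{relation}) to each $\Lambda_j$. It shows that multiplication by $f_s$ is a surjection from the structure sheaf of $M^\loc_{\mathcal L}(\br_s)\otimes\O_K$ onto $\I_s/\I_{s+1}$. This map is injective on the generic fiber and its source is flat, so it is an isomorphism. The assertion on $M_{\mathcal L}$ is the case $\Sigma=\Ss$.
\end{proof}

\end{document}
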